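\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\puiseux}{\{\!\{t\}\!\}}
\newcommand{\hahn}{(\!(t^{\RR})\!)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}

\title[Symmetric determinantal varieties of every rank]{Real and Positive Tropicalizations of Symmetric Determinantal Varieties of Every Rank}
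\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the tropicalizations of the variety of symmetric $n\times n$ matrices of rank at most $r$, for all $n$ and $r$. The real and complex tropicalizations are equal if and only if $r\le 2$ or $r\ge n-2$. The positive and really positive tropicalizations are equal if and only if $r\le 2$ or $r=n$. The main case is corank two, where we prove that generic tropical matrices have lifts with rational coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Write $\cC=\CC\puiseux$ and $\cR=\RR\puiseux$ for the complex and real Puiseux series, and $\val$ for the lowest exponent of a series. Let $\cC^+$ and $\cR^+$ consist of the series whose leading coefficient is a positive real number. A variety $X\subset\cC^m$ has \emph{complex}, \emph{real}, \emph{positive} and \emph{really positive} tropicalizations
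\[
\trop_\cC(X),\qquad \trop_\cR(X),\qquad \trop_{\cC^+}(X),\qquad \trop_{\cR^+}(X).
\]
They are the closures of $\val(X\cap F^m)$ for $F=\cC^*,\cR^*,\cC^+,\cR^+$ respectively. The two positive notions go back to Speyer and Williams \cite{SW}, and they need not agree \cite{Vin}. We refer to \cite{MS} and \cite{JSY} for the complex and the real theory. Our subject is the variety $\cS_n^r$ of symmetric $n\times n$ matrices of rank at most $r$. A \emph{lift} of a real matrix $w$ is a matrix of series with valuation $w$.

Develin, Santos, and Sturmfels \cite{DSS} used matroids to show that the existence of a low rank lift can depend on the ground field. Berman, Friedland, Hogben, Rothblum, and Shader \cite{BFHRS} found the same dependence for the minimum rank of a symmetric matrix with a given graph. Zwick \cite{Zw1,Zw2} proved that the defining minors of $\cS_n^r$ form a tropical basis for $r\le2$, for $r=n-1$ and for $(n,r)=(5,3)$, but not for $4\le r\le n-2$. Positive parts of nonsymmetric determinantal varieties are studied in \cite{BLS,Shi}.

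The closest work is that of Al Ahmadieh, Cai, and Yu \cite{ACY}. They proved that $\trop_\cR(\cS_n^r)=\trop_\cC(\cS_n^r)$ for $r=2$ and for $r=n-1$. They also proved that the two positive parts agree for $r=2$ and differ for $r=n-1\ge3$. We settle both comparisons in all remaining ranks; see Table~\ref{tab}.

\begin{theorem}\label{thm:main}
Let $1\le r\le n$.
\begin{enumerate}
\item $\trop_\cR(\cS_n^r)=\trop_\cC(\cS_n^r)$ if and only if $r\le2$ or $r\ge n-2$.
\item $\trop_{\cR^+}(\cS_n^r)=\trop_{\cC^+}(\cS_n^r)$ if and only if $r\le2$ or $r=n$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\def\arraystretch{1.4}
\centering
\caption{The two comparisons for $\cS_n^r$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
 & $\trop_\cR\stackrel{?}{=}\trop_\cC$ & $\trop_{\cR^+}\stackrel{?}{=}\trop_{\cC^+}$\\ \hline
$r=2$ & Yes \cite{ACY} & Yes \cite{ACY}\\ \hline
$3\le r\le n-3$ & No (Theorem~\ref{thm:notreal}) & No (Theorem~\ref{thm:notpos})\\ \hline
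$3\le r=n-2$ & Yes (Corollary~\ref{cor:corank2}) & No (Theorem~\ref{thm:notpos})\\ \hline
$3\le r=n-1$ & Yes \cite{ACY} & No \cite{ACY}\\ \hline
\end{tabular}
\end{table}

The negative answers come from the examples in Section~\ref{sec:ex}. The rest of the paper proves the equality in corank two, where minors do not describe the tropical variety once $n\ge6$. We take one complex lift and show that its entries generate a field with residue field $\QQ$. Section~\ref{sec:red} finds a scaling of the lift, and an order of magnitude, at which the three conditions for corank two become transversal. Section~\ref{sec:rig} shows that the complex matrix seen at that order is rigid. Section~\ref{sec:rat} shows, using a linear system of conics, that rigid matrices of corank two are rational.

\section{Symmetric Rank at Least 3}\label{sec:ex}

Gram matrices below are taken with respect to the standard bilinear form on $\cC^r$.

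\begin{theorem}\label{thm:notreal}
If $3\le r\le n-3$, then $\trop_\cR(\cS_n^r)\ne\trop_\cC(\cS_n^r)$.
\end{theorem}

\begin{proof}
Take $n$ vectors in $\CC^r$, of which the first $r+3$ are
\[
e_1,\ \dots,\ e_r,\quad e_2+\sqrt{-1}\,e_3,\quad e_3+\sqrt{-1}\,e_1,\quad e_1+\sqrt{-1}\,e_2 .
\]
Add $t$ times a general complex vector to each. The Gram matrix then has no zero entry, and its valuation $w$ lies in $\trop_\cC(\cS_n^r)$. In the principal minor on $\{1,\dots,r+1\}$, the terms of least $w$-weight are
\[
-\bigl(a_{33}a_{2,r+1}^2+a_{22}a_{3,r+1}^2\bigr)\,a_{11}a_{44}\cdots a_{rr}.
\]
Suppose that $(a_{ij})\in\cS_n^r$ has entries in $\cR$ and valuation close to $w$. These two terms must cancel to leading order, so $a_{22}a_{33}<0$. Replacing the index $r+1$ by $r+2$ and by $r+3$ gives $a_{11}a_{33}<0$ and $a_{11}a_{22}<0$. The three inequalities are incompatible.
\end{proof}

The next proof enlarges the $4\times4$ matrix of \cite[Example 5.4]{ACY}.

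\begin{theorem}\label{thm:notpos}
If $3\le r\le n-1$, then $\trop_{\cR^+}(\cS_n^r)\ne\trop_{\cC^+}(\cS_n^r)$.
\end{theorem}

\begin{proof}
The determinant of
\[
\begin{pmatrix}t^2&x&t&1\\ x&t^2&1&t^2\\ t&1&t^2&1\\ 1&t^2&1&t\end{pmatrix}
\]
is $(x-1)^2$ modulo $t$, so it has a root $x\in\cC$ with leading term $1$. The resulting matrix is the Gram matrix of some $u_1,\dots,u_4\in\cC^3\subset\cC^r$. Put $u_k=e_{k-1}+t^5u_1$ for $5\le k\le r+1$, and $u_k=u_1$ for $k>r+1$. The Gram matrix of $u_1,\dots,u_n$ has entries in $\cC^+$. Let $w$ be its valuation.

In the leading submatrix of size $r+1$, each of the first two diagonal cofactors has a unique term of least $w$-weight. These terms are
\[
-a_{23}^2a_{44}\prod_{k=5}^{r+1}a_{kk}\qquad\text{and}\qquad 2a_{13}a_{14}a_{34}\prod_{k=5}^{r+1}a_{kk}.
\]
So the two cofactors have opposite signs for any matrix over $\cR^+$ with valuation close to $w$. Such a matrix is not in $\cS_n^r$, because the adjugate of a singular symmetric matrix is symmetric of rank at most one.
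\end{proof}

\section{Symmetric Corank 2: Reductions}\label{sec:red}

Let $n\ge3$ and $X=\cS_n^{n-2}$. This variety is irreducible of dimension $d=\binom{n+1}2-3$. We work in the Hahn field $\CC\hahn$, with valuation ring $\cO$, maximal ideal $\mm$ and absolute value $|f|=e^{-\val f}$. A bar denotes reduction modulo $\mm$, and $o(f)$ denotes an element of $f\mm$. The \emph{size} $|\delta|$ of a vector or matrix is the largest absolute value of an entry.

By the Structure Theorem \cite[\S3.3]{MS}, the points $w\in\trop_\cC(X)$ whose entries span a $\QQ$-vector space of dimension $d$ are dense. Fix such a $w$. Choose $d$ linearly independent entries, and call the other three positions \emph{special}. By the Fundamental Theorem \cite[\S3.2]{MS}, $w$ has a lift $A_0\in X$ over $\Qb\hahn$. Its nonspecial entries are algebraically independent, so $A_0$ is a generic point of $X$.

\begin{theorem}\label{thm:res}
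The field $\QQ(A_0)$ generated by the entries of $A_0$ has residue field $\QQ$.
\end{theorem}

\begin{corollary}\label{cor:corank2}
Every $w$ as above has a lift in $X$ over $\QQ\hahn$, and
\[
\trop_\cR(\cS_n^{n-2})=\trop_\cC(\cS_n^{n-2}).
\]
\end{corollary}

\begin{proof}
The value group of $\QQ(A_0)$ is finitely generated, hence free. A valued field with free value group $\Gamma$ and residue field $k$ of characteristic zero embeds in $k(\!(t^\Gamma)\!)$, preserving valuations \cite{Kap}. This gives the lift. Now $\cR\subset\RR\hahn$ are real closed fields. By Tarski's transfer principle, any bounds $t^{\alpha}<a_{ij}^2<t^{\beta}$ with $\alpha,\beta\in\QQ$ that hold for this lift hold at some point of $X$ over $\cR$. Thus $w$ lies in the closed set $\trop_\cR(X)$.
\end{proof}

\subsection*{Variations and their effects}
For a symmetric matrix $B$ and vectors $x,h$, put
\[
x\cdot B=(x_iB_{ij}x_j),\qquad h*B=((h_i+h_j)B_{ij}).
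\]
We call $x\cdot B$ a \emph{scaling} of $B$ if no $x_i$ is zero. Positions $e=ij$ are regarded as edges on $[n]$, with loops allowed. We write $E_e$ for the symmetric $0/1$ matrix supported at $e$.

Choose a homomorphism $\chi:\RR\to\CC^*$ whose values on a $\QQ$-basis are algebraically independent, and such that $\CC$ has infinite transcendence degree over $\QQ(\chi(\RR))$. Let $f\mapsto f^\chi$ be the automorphism $t^\gamma\mapsto\chi(\gamma)t^\gamma$, and put $A=A_0^\chi$. We will use the following observation several times.
\begin{equation}\label{eq:inv}
\parbox{0.82\textwidth}{A scaling-invariant rational function over $\QQ$ with valuation zero at $A_0$ has the same residue at $A_0$ and at all scalings of $A$. This residue is algebraic.}
\end{equation}
By a \emph{derivation} $D$ we mean an $\cO$-linear combination of derivations of $\CC$, acting on the coefficients of a series. Then $|Df|\le|f|$, and we write $\omega_D(f)=\overline{Df/f}$.

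Let $B$ be a scaling of $A$. A \emph{variation} of $B$ is a symmetric matrix $\delta$ with $|\delta_e|\le|B_e|$ for all $e$. It is \emph{small} if all these inequalities are strict, and \emph{balanced} if its row sums $\delta\one$ vanish. It is \emph{tangent} if it vanishes on $\ker B$ as a bilinear form. Being tangent amounts to three linear conditions.

Fix a \emph{level} $\rho>0$, and let $s$ be the power of $t$ with $|s|=\rho$. Define a lattice, a subspace of $\CC^n$, and a symmetric form on that subspace by
\[
\Lambda_\rho=\{y\in\cO^n:|By|\le\rho\},\qquad U_\rho=\{\bar y:y\in\Lambda_\rho\},\qquad R_\rho(\bar y,\bar y')=\overline{y^\top By'/s}.
\]
By Smith normal form, there are bases $(u_k)$ and $(v_k)$ of $\cO^n$ with $Bu_k=\sigma_kv_k$. Multiples of the $u_k$ of sizes $\min(1,\rho/|\sigma_k|)$ form a basis of $\Lambda_\rho$. For $y\in\Lambda_\rho$ write $\beta(y)=\overline{By/s}$. From this basis and the symmetry of $B$ we obtain three facts. The $\beta(y)$ with $\bar y=0$ fill $U_\rho^\perp$. All the $\beta(y)$ fill $(\rad R_\rho)^\perp$. The radical $\rad R_\rho$ equals $U_{\rho'}$ for $\rho'$ slightly less than $\rho$.

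Let $f_i\in U_\rho^*$ be the $i$-th coordinate. The $f_i$, taken up to scalars, are the \emph{points}. The connected components of their matroid are the \emph{pieces}. Thus $U_\rho$ is a direct sum over the pieces. Coordinatewise multiplication by $h\in\CC^n$ preserves $U_\rho$ exactly when $h$ is constant on pieces.

Put $\|\delta\|_\rho=\max|y^\top\delta y'|/\rho$, over $y,y'\in\Lambda_\rho$. If $\|\delta\|_\rho\le1$, the \emph{effect} of $\delta$ is the form $\overline{y^\top\delta y'/s}$ on $\Lambda_\rho/\mm\Lambda_\rho$. It need not factor through $U_\rho$, but it does if $|\delta|\le\rho$. For $h\in\cO^n$ the effect of $h*B$ is
\begin{equation}\label{eq:triv}
\sum_k\bar h_k\bigl(\bar y_k\,\beta(y')_k+\beta(y)_k\,\bar y'_k\bigr).
\end{equation}
We call these effects \emph{trivial}. If \eqref{eq:triv} is a form on $U_\rho$, then $\bar h$ is constant on pieces, and the form is $\bar h*R_\rho:=R_\rho(\bar h\,\cdot,\cdot)+R_\rho(\cdot,\bar h\,\cdot)$.

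\begin{lemma}\label{lem:tan}
Let $B=x\cdot A$.
\begin{enumerate}
\item The tangent variations of $B$ are the matrices $x\cdot DA=DB-(Dx/x)*B$. Every variation agrees with a tangent variation at the nonspecial positions.
\item At every level, a tangent variation has $\|\delta\|_\rho\le1$ and trivial effect. If it is small, its effect is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonspecial $e$, choose $\QQ$-linear maps $\varphi_e:\RR\to\QQ$ dual to the numbers $w_e$. Choose derivations $\partial_e$ of $\CC$ with $\partial_e\chi(\gamma)=\varphi_e(\gamma)\chi(\gamma)$. Then
\begin{equation}\label{eq:euler}
\omega_{\partial_e}(f)=\varphi_e(\val f)\qquad\text{for }0\ne f\in\QQ(A).
\end{equation}
Each $DA$ is a tangent variation. The $d\times d$ matrix $(\partial_eA_{e'}/A_{e'})$, indexed by the nonspecial positions, reduces to the identity. Since the tangent space has dimension $d$, this proves (1).

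For (2), note that $B/s$ is a scaling by units of $C^\chi$, for a matrix $C$ over $\Qb\hahn$. By (1) it suffices to treat $D(C^\chi)$ at level $1$. The lattice of $C^\chi$ has a basis of vectors $y^\chi$ with $y$ over $\Qb\hahn$. The reductions of $y^\chi$ and of $(y^\top Cy')^\chi$ are algebraic, so $D$ maps their entries into $\mm$. By the Leibniz rule, $D(C^\chi)$ has effect zero. Finally, a small tangent variation is a tangent variation times an element of $\mm$.
\end{proof}

\subsection*{Blocks}
Let $G_\rho$ be the graph of the positions with $|B_e|>\rho$, and $G_\rho^+$ the graph of those with $|B_e|\ge\rho$. Let $W_\rho\subset W_\rho^+\subset\Sym^2U_\rho^*$ be the spans of the products $f_if_j$ over the edges of these two graphs. A \emph{block} is a connected component of $G_\rho$ with at least one edge.

The lattice $\Lambda_\rho$ depends only on the entries in $G_\rho$. Hence $\Lambda_\rho$, $U_\rho$ and $W_\rho$ are direct sums over the components. For a bipartite block, the first two split further over its two sides. The \emph{rank} of a set of vertices is the rank of its $f_i$. From now on we only consider levels at which all $f_i$ are nonzero.

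\begin{lemma}\label{lem:three}
The effects of the small variations with $\|\delta\|_\rho\le1$ span a space of dimension at most three, which contains $W_\rho$.
\end{lemma}

\begin{proof}
Any four such variations have a tangent $\cO$-linear combination in which some coefficient is a unit. Its effect is zero by Lemma~\ref{lem:tan}. For $ij\in G_\rho$, the variation $sE_{ij}$ is small, and its effect is a nonzero multiple of $f_if_j$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $U$ and $W$ be the summands belonging to a block, and let $\Phi$ be the graph that the block induces on its points. After relabeling, the block has one of the following types.
\begin{enumerate}
\item[(a)] \emph{Star:} it is bipartite, one side is a single point $f$, and $W$ is $f$ times the span of the other side.
\item[(b)] \emph{Double star:} it is bipartite, and $W=\langle f_1f_2,f_2f_3,f_3f_4\rangle$ for a basis of points $f_1,\dots,f_4$.
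\item[(c)] \emph{Loop:} $\Phi$ is a tree with one loop, at $f_1$. Either $W=f_1U^*$, or $W=\langle f_1^2,f_1f_2,f_2f_3\rangle$ for a basis of points $f_1,f_2,f_3$.
\item[(d)] \emph{Triangle:} $W=\langle f_If_J,f_Jf_L,f_If_L\rangle$ for a basis of pairwise adjacent points, the \emph{corners}. Every edge joins a corner to a point in the span of the other two.
\item[(e)] \emph{Full:} $\dim U=2$ and $W=\Sym^2U^*$.
\end{enumerate}
Except in case (e), no nonzero form in $W$ has a vector without zero coordinates in its radical.
\end{lemma}

\begin{proof}
If one point meets all edges of $\Phi$, we get (a) or the first case of (c). Otherwise $\Phi$ has edges $f_1f_2,f_2f_3,f_3f_4$ with $f_1\ne f_3$, $f_2\ne f_3$ and $f_2\ne f_4$. These products are independent. By Lemma~\ref{lem:three},
\[
W=f_2\langle f_1,f_3\rangle+f_3\langle f_2,f_4\rangle,
\]
and the two planes in this formula span $U^*$.

If the planes are equal, we get (e). If they meet in $0$, in $f_2$ or in $f_3$, every reducible form in $W$ lies in one of the two summands. This gives (b) or the second case of (c). Otherwise $W$ is as in (d), and its reducible forms are those described there. The loop in (c) and the edges between corners in (d) must occur in $\Phi$, since the two sides of a bipartite block span complementary subspaces.

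For the last statement, the radical of a nonzero product $fg$ lies in $\ker f$. In the other cases, scale the vector to $\one$ in the given basis. A path, a path with one loop, and a triangle support no nonzero symmetric matrix with zero row sums.
\end{proof}

\begin{lemma}\label{lem:bal}
Let $\one\in\Lambda_{\rho_0}$. Suppose that there is no $\rho\ge\rho_0$ at which $G_\rho$ has a full block, or has a loop block as its only block. Then $\|\delta\|_\rho\le1$ for all balanced variations $\delta$ and all $\rho\ge\rho_0$.
\end{lemma}

\begin{proof}
We have
\[
\|\delta\|_\rho=\max_{k,l}\ |u_k^\top\delta u_l|\,\min(1,\rho/|\sigma_k|)\,\min(1,\rho/|\sigma_l|)/\rho .
\]
This is continuous in $\rho$, and at most $1$ for large $\rho$. If the lemma fails, it exceeds $1$ and decreases strictly on some interval above $\rho_0$. At a general $\rho$ in that interval, only terms with $|\sigma_k|,|\sigma_l|<\rho$ attain the maximum. Divide $\delta$ by a scalar of size $\|\delta\|_\rho$. The result is a small variation whose effect $q$ is a nonzero form on $U_\rho$ with $\one$ in its radical.

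If $\dim W_\rho=3$, then $q\in W_\rho$ by Lemma~\ref{lem:three}. Otherwise all blocks are stars or loops of rank one. The entries of a small variation outside $G_\rho$ have no effect. So $q$ is a sum of forms on the blocks, and it vanishes on each side of a star. Again $q\in W_\rho$. This contradicts Lemma~\ref{lem:types}.
\end{proof}

\subsection*{The choice of scaling}
For a scaling with kernel $K$, let $\bar K\subset\CC^n$ be the reduction of $K\cap\cO^n$. It is a plane contained in every $U_\rho$. If no coordinate vanishes on $\bar K$, we call the parallel classes of its matroid \emph{clusters}.

\begin{lemma}\label{lem:zoom}
There is a scaling $B'=t^\pi\cdot A$, with no coordinate vanishing on $\bar K$, such that the following holds. If $G_\rho$ is not bipartite and $P$ is a cluster, then some odd cycle of $G_\rho$ has an even number of edges inside $P$.
\end{lemma}

\begin{proof}
The vectors $\pi$ for which no coordinate vanishes form the tropical line of $\ker A$. Modulo $\one$ it is a tree with leaves $1,\dots,n$. The clusters at $\pi$ are the sets of leaves in the different directions from $\pi$ \cite[\S\S4.3--4.4]{MS}.

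Let $G(\pi)$ be the smallest of the graphs $G_\rho$ that is not bipartite. Then $G(\pi')\subset G(\pi)$ for $\pi'$ near $\pi$. Say that $\pi$ \emph{points to} $P$ if all odd cycles of $G(\pi)$ have an odd number of edges inside $P$. Suppose that every $\pi$ points to some cluster.

In the interior of an edge of the tree there are two clusters, and a cycle crosses between them an even number of times. So $\pi$ points to exactly one of them. The choice is locally constant, so it orients the edge. Far along the ray to the leaf $i$, the loop $ii$ is not in $G(\pi)$. Hence all rays are oriented inwards, and some vertex has only incoming edges. But this vertex points to a cluster $P$, and so do the nearby points in the direction of $P$. This is a contradiction.
\end{proof}

Fix such a $B'$. An odd closed walk in a tree with one loop uses the loop an odd number of times, and every other edge an even number of times. So Lemma~\ref{lem:zoom} has two consequences:
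\begin{equation}\label{eq:good}
\parbox{0.82\textwidth}{A loop block is never the only nonbipartite block, and a full block is never contained in one cluster.}
\end{equation}
For very small $\rho$, the graph $G_\rho$ is complete and $U_\rho=\bar K$, so there is a full block. Multiply $B'$ by a power of $t$ so that there is no full block for $\rho\ge1$, but there is one for $\rho$ slightly less than $1$. Let $V$ be its vertex set. Then all edges of $G_1^+$ lie in $V$. The plane $\bar K$ restricts injectively to $V$, and it is the radical of the summand of $R_1$ on $V$. Moreover,
\begin{equation}\label{eq:sap}
\text{the restriction } W_1^+\to\Sym^2\bar K^*\text{ is surjective.}
\end{equation}
This transversality is a form of the strong Arnold property of \cite{CdV}.

\subsection*{Coordinates}
Given a scaling $B''=t^{\pi}\cdot A$ and a level $\rho$, choose a basis $(y_k)$ of its lattice $\Lambda_\rho$ with coefficients algebraic over $\QQ(\chi(\RR))$. Put $x=\sum\tau_ky_k$, with the $\tau_k\in\CC$ algebraically independent over that field. The coordinates of $x$ are units. We call $B=x\cdot B''$ the \emph{normalization} at level $\rho$. It satisfies $|B\one|\le\rho$, and
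\begin{equation}\label{eq:transfer}
\parbox{0.82\textwidth}{every tangent variation $\delta$ of $B$ with $|\delta\one|\le\rho$ equals $DB$ for a derivation with $Dx=0$.}
\end{equation}
Indeed, write $\delta=x\cdot DB''$. Then $B''Dx=D(B''x)-(DB'')x$ has size at most $\rho$. So $Dx$ is an $\cO$-combination of the $y_k$, and we subtract the same combination of the $\partial/\partial\tau_k$ from $D$.

Order the positions by decreasing $|B_e|$, and let $T$ be the greedy basis for the vectors $E_e\one$. For $e\notin T$ there is a unique rational symmetric matrix $\Gamma_e$ with zero row sums that agrees with $E_e$ outside $T$. By the choice of $T$, the matrix $B_e\Gamma_e$ is a balanced variation. The entries of a matrix on $T$ are rational combinations of its other entries and its row sums. Hence every variation satisfies
\begin{equation}\label{eq:split}
|\delta\one|\le\rho\quad\Longrightarrow\quad\Bigl|\delta-\sum_{e\in G_\rho\setminus T}\delta_e\Gamma_e\Bigr|\le\rho .
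\end{equation}
The same holds with strict inequalities and $G_\rho^+$ in place of $G_\rho$.

\emph{For the rest of the paper, $B$ is the normalization of $B'$ at level $1$, and $K=\ker B$.} By \eqref{eq:good}, Lemma~\ref{lem:bal} applies with $\rho_0=1$. Put
\[
\Sigma=G_1\setminus T,\qquad M=\sum_{e\in\Sigma}B_e\Gamma_e,
\]
so that $|B-M|\le1$. The $B_e$ for $e\in\Sigma$ and the $(B-M)_e$ for $e\notin\Sigma$ are rational linear coordinates of $B$. For $e\in\Sigma$, let $b_e$ be the leading coefficient of $B_e$. For $e\in G_1^+\setminus\Sigma$, let $m_e$ be the reduction of $(B-M)_e$. For $e\notin G_1^+$, let $m_e$ be the leading coefficient of $B_e$.

For $e\in\Sigma$, the form $\Gamma_e$ on $U_1$ lies in $W_1$ and has $\one$ in its radical. It is therefore zero, by Lemma~\ref{lem:types}. So the edges of $G_1^+\setminus\Sigma$ span $W_1^+$. By \eqref{eq:sap}, three of them, say $e_1,e_2,e_3$, give a basis of $\Sym^2\bar K^*$. Thus any variation with $\|\delta\|_1\le1$ can be \emph{corrected} to a tangent variation, by adding a matrix of size at most $1$ supported on $e_1,e_2,e_3$.

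\begin{lemma}\label{lem:gen}
Apart from $m_{e_1},m_{e_2},m_{e_3}$, the numbers $b_e$ and $m_e$ are algebraically independent. The residue field of $\QQ(B)$ is contained in $\QQ(b,m)$.
\end{lemma}

\begin{proof}
Consider the variations $B_e\Gamma_e$ for $e\in\Sigma$, $E_e$ for $e\in G_1^+\setminus\Sigma$, and $B_eE_e$ for $e\notin G_1^+$. All have $|\delta\one|\le1$ and $\|\delta\|_1\le1$. After correction they come from derivations, by \eqref{eq:transfer}. For $e\ne e_1,e_2,e_3$, the reduction of such a derivation moves one of the $d$ numbers in question and kills the others. This proves the independence.

Let $F$ be generated by the corresponding $d$ coordinates. Its residue field lies in $\QQ(b,m)$, and $\QQ(B)$ is algebraic over $F$. We will prove that
\begin{equation}\label{eq:unique}
B+\Delta\in X,\quad|\Delta|<1,\quad\Delta\text{ supported on }e_1,e_2,e_3\quad\Longrightarrow\quad\Delta=0 .
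\end{equation}
It follows that $B$ is fixed by every valuation-preserving automorphism over $F$ that fixes the residues $m_{e_1},m_{e_2},m_{e_3}$. So these three numbers generate the residue extension of $\QQ(B)$ over $F$.

First suppose that $By$ is supported on $V$. Subtract an element of $K$ from $y$ so that $\mu=|y_V|$ is minimal. We claim that $\mu\le|By|$. Since $R_1$ has radical $\bar K$ on $V$, we have $\mu\le|B_{VV}y_V|$. For $j\in V$ and $k\notin V$, correct $B_{jk}E_{jk}$ to a tangent variation $\delta$. The correction has size at most $|B_{jk}|<1$. Choose $u\in K$ with unit coordinates. By Lemma~\ref{lem:tan}(1) we have $\delta u\in B\cO^n$, so $|y^\top\delta u|\le|By|$. Therefore
\[
|B_{jk}y_k|\le\max(|By|,\ |B_{jk}|\,\mu).
\]
Now $(B_{VV}y_V)_j=(By)_j-\sum_{k\notin V}B_{jk}y_k$, and the claim follows.

In \eqref{eq:unique}, a nonzero $y\in\ker(B+\Delta)$ has $By=-\Delta y$. Here $y_V\ne0$, since otherwise $y\in K$. By the claim, $y_V$ agrees to leading order with an element of $K$. So the restriction of $\ker(B+\Delta)$ to $V$ has the same reduction as that of $K$. Also $u^\top\Delta y=0$ for $u\in K$. If $\Delta\ne0$, its leading part thus vanishes on $\bar K$, contrary to the choice of $e_1,e_2,e_3$.
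\end{proof}

In particular, the leading coefficients of the minors of $M$ lie in $\QQ[b]$. They determine $U_1$ and the form induced on it by $M$, so both are defined over $\QQ(b)$.

\section{Symmetric Corank 2: Rigidity}\label{sec:rig}

\begin{lemma}\label{lem:rig}
Let $\rho\ge1$ and $U'=\rad R_\rho$.
\begin{enumerate}
\item A form $q\in W_\rho^+$ that vanishes on $U'\times U'$ equals $h*R_\rho$, for some $h$ constant on pieces.
\item The restriction $W_1\to\Sym^2\bar K^*$ is injective.
\item If $\rho>1$, then $U'$ projects onto the summand of each piece of $U_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q$ as the effect of a matrix $\delta$ of size at most $\rho$, supported on $G_\rho^+$. Suppose that $\rho=1$ and $q$ vanishes on $\bar K$. Then the correction of $\delta$ has size less than $1$, so $q$ is the effect of a tangent variation. If $q\in W_1$, this variation can be taken small. Lemma~\ref{lem:tan}(2) now gives (2), and (1) for $\rho=1$.

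Let $\rho>1$. Corrections have no effect at this level, so balanced variations have trivial effect. The reduction of $\delta\one/s$ is orthogonal to $U'$, so it equals $\beta(u)$ for some $u\in\Lambda_\rho$. Then $\delta-u*B$ has row sums of size less than $\rho$. By the strict form of \eqref{eq:split}, its effect is that of a balanced variation. Hence $q$ is trivial, which proves (1).

For (3), take any $u\in\Lambda_\rho$. By \eqref{eq:split}, $u*B=\delta+\delta'$ with $\delta$ balanced and $|\delta'|\le\rho$. The effect of $\delta$ is that of some $h*B$. Putting $y=\one$ in \eqref{eq:triv} shows that $\bar h\in U'$. The effect of $(u-h)*B$ is a form on $U_\rho$, so $\bar u-\bar h$ is constant on pieces. Since $\one\in U'$, this proves (3).
\end{proof}

Modulo $W_\rho^+$, the form $R_\rho$ is induced by the entries in $G_\rho$. It is thus a sum of forms on the blocks, which vanish on each side of a bipartite block. Stars and loops of rank one contribute nothing modulo $W_\rho$. A double star and a triangle contribute \emph{extra terms}
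\[
z\,f_1f_4\qquad\text{and}\qquad z_If_I^2+z_Jf_J^2+z_Lf_L^2
\]
respectively. At level $1$ these coefficients can be computed from $M$. They are homogeneous rational functions of $b$ of degree one, and we regard the $b_e$ as indeterminates. Their square roots could create new constants, and the next lemma rules this out.

\begin{lemma}\label{lem:tri}
If $G_1$ has a triangle block and $z_Iz_J\ne0$, then $z_I/z_J$ is not a square in $\Qb(b)$.
\end{lemma}

\begin{proof}
Let $N$ be the matrix on the block that keeps the entries of $B'$ in $G_1$ and is zero elsewhere. Choose one \emph{root} vertex at each corner. The summand of $U_1$ projects isomorphically to the three root coordinates. Hence the principal submatrix of $N$ on the other vertices has an inverse with entries in $\mm$. For $P\in\{I,J,L\}$ there is $g_P\in\Lambda_1$ that is $1$ at the root of $P$ and $0$ at the other roots, with $Ng_P$ supported on the roots.

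The Schur complement entry $\zeta_P=g_P^\top Ng_P$ is a rational function of $N$, and $D\zeta_P=g_P^\top(DN)g_P$. Its value at $M$ reduces to $z_P$. On every edge $\bar g_P(i)\bar g_P(j)=0$. Together with the bound on the inverse, this shows that changes on $G_1$ of size sufficiently close to $1$, or smaller, preserve the leading terms of $\zeta_I$ and $\zeta_J$.

\emph{Step 1: a perturbed scaling.} Fix $\rho>1$ close to $1$. Then choose $\epsilon_I,\epsilon_J,\epsilon_L$ sufficiently small, and linearly independent over $\QQ$ modulo the valuations of the entries of $B'$. Give the vertex $k$ the \emph{color} $P$ for which $\bar g_P(k)\ne0$ and $\epsilon_P$ is least. We also write $I,J,L$ for the color classes. Each edge joins two different colors.

Scale each vertex of color $P$ by $t^{\epsilon_P}$, and let $\hat B$ be the normalization at level $\rho$. Its graph $G_\rho$ is the old $G_1$. On the block, its space $U_\rho$ is spanned by the indicator vectors of $I,J,L$. So $\hat B$ has no loop block or full block at levels $\ge\rho$, and Lemma~\ref{lem:bal} applies. We may use the same $\Sigma$ for $B$ and $\hat B$, since $\QQ(b)$ does not depend on how ties are broken.

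Let $\delta$ be a balanced variation of $\hat B$. Take three matrices $sE_e$ whose effects span $W_\rho$. Some $\cO$-combination of these four is tangent and has a unit coefficient. By Lemma~\ref{lem:tan}(2), the coefficient of $\delta$ must be a unit. So by \eqref{eq:transfer} there is a derivation, killing the scaling factors, such that
\begin{equation}\label{eq:hat}
|D\hat B-\delta|\le\rho .
\end{equation}
In particular, the $\hat B_e$ with $e\in\Sigma$ have algebraically independent leading coefficients.

Their valuations are linearly independent too. Indeed, a monomial in them of valuation zero has degree zero in each color, by the choice of the $\epsilon_P$. It then has the same residue as the corresponding monomial in the $g_P(i)N_{ij}g_{P'}(j)$, where $P,P'$ are the colors of $i,j$. That monomial is scaling-invariant, so its residue is algebraic by \eqref{eq:inv}. Hence the monomial is trivial.

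By \eqref{eq:split}, each edge $e$ of the block therefore has a unique $\lambda(e)\in\Sigma$ such that $\hat B_e/\hat B_{\lambda(e)}$ has a nonzero rational residue. Edges with different pairs of colors have different sizes in $\hat B$.

\emph{Step 2: a derivation that fixes $\zeta_J$ to leading order.} Let $S$ be the set of $l\in L$ whose largest entry in $\hat B$ goes to $J$. Let $\theta$ be the indicator function of the edges between $I$ and $S$. By Lemma~\ref{lem:tan}, choose $D$ with $\omega_D(N_e)=\theta_e$ on the nonspecial edges. We claim that
\begin{equation}\label{eq:claim}
\omega_D(\zeta_J)=0\qquad\text{and}\qquad\omega_D(g_J(j))=0\quad(j\in J).
\end{equation}

Let $H$ be the span of the $g_P$. For any derivation $D'$, the form $D'N$ is integral on $H\cap\cO^n$, by Lemma~\ref{lem:tan}(2). Apply this with $D'$ moving a single nonspecial entry. It shows that the forms $E_e|_H$ of the special edges span a space with reduction $W_1$. The annihilator of this space in $\Sym^2H$ has reduction $\langle \bar g_I^2,\bar g_J^2,\bar g_L^2\rangle$.

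Consider the elements $(q_{PP'})$ of the annihilator with $q_{JJ}=1$. By Hensel's lemma we can solve $q_{II}=q_{IJ}^2$ and $q_{LL}=q_{JL}^2$ in $\mm$. We obtain a matrix that vanishes on the special edges and has the form
\[
Q_{ij}=u_iu_j+c\,\bigl(g_I(i)g_L(j)+g_L(i)g_I(j)\bigr),\qquad u\in H,\quad\bar u=\bar g_J,\quad c\in\mm .
\]
For every $D'$ we have $D'\zeta_J\equiv\sum(D'N_{ij})Q_{ij}$ modulo $\mm$. Moving one entry at a time gives $|N_eQ_e|\le1$. Therefore
\begin{equation}\label{eq:grad}
\overline{D'\zeta_J}=\sum_{i,j}\omega_{D'}(N_{ij})\,\overline{N_{ij}Q_{ij}},
\end{equation}
where only the nonspecial edges contribute.

Pass to $\hat B$, and scale $Q$ inversely to $\hat Q$, so that $\hat B_e\hat Q_e=N_eQ_e$ on the edges. The vectors $u$ and $g_P$ become multiples of vectors that reduce to indicator vectors. Hence there is a scalar $\hat c$ such that
\[
\hat Q_{il}=\hat c\,(1+o(1))+o(\hat Q_{jl})\qquad(i\in I,\ j\in J,\ l\in L).
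\]
It follows that $|\hat c\hat B_e|\le1$ for all edges between $I$ and $S$, and for all edges between $J$ and $L\setminus S$. For edges of the first kind, it also follows that $\hat B_e\hat Q_e\equiv\hat c\hat B_e$ modulo $\mm$.

Let $T_1$ and $T_2$ be the sums of $\hat B_e$ over the edges of the first and second kind. The row sums of $\hat B$ have size at most $\rho$. Hence so does the sum of its entries between any two colors. Subtracting the rows in $L\setminus S$ gives $|T_1-T_2|\le\rho$. If $T_1$ has any terms, the largest terms of $T_1$ and $T_2$ have different sizes, so $|T_1|$ is strictly less than the larger of the two. Thus $|\hat cT_1|<1$, and \eqref{eq:grad} gives $D\zeta_J\in\mm$.

For $j\in J$, the same argument applies to $N+E_{jj}$, which has the same lattice and the same derivatives as $N$. This replaces $\zeta_J$ by $\zeta_J+g_J(j)^2$ modulo $\mm$. So \eqref{eq:claim} holds.

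\emph{Step 3: an odd exponent.} Exchange $I$ and $J$ in Step 2. This replaces $\theta$ by the indicator function $\theta'$ of the edges between $J$ and $L\setminus S$. We have $\theta_{ij}-\theta'_{ij}=h_i+h_j$, where $h=\frac12$ on $I\cup S$ and $h=-\frac12$ elsewhere. The variation $h*N$ has logarithmic derivative $1$ on $\zeta_I$, and $0$ on $g_I(i)$ for $i\in I$. So our derivation $D$ satisfies
\[
\omega_D(\zeta_I/\zeta_J)=1\qquad\text{and}\qquad\omega_D(g_I(i))=0\quad(i\in I).
\]

For $k$ of color $P$, put $\kappa_k=\omega_D(g_P(k))$. Then $\kappa$ vanishes outside $L$. By Step 1, the number $\eta_{ij}=\omega_D(N_{ij})+\kappa_i+\kappa_j$ depends only on $\lambda(ij)$. Let $\lfloor\cdot\rfloor$ be the integer part of the real part. Choose $D'$ as in \eqref{eq:hat} for $\delta=\sum_{e\in\Sigma}\lfloor\eta_e\rfloor\hat B_e\Gamma_e$. Each edge has at most one end in $L$, so on the nonspecial edges
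\[
\omega_{D'}(N_{ij})=\lfloor\eta_{ij}\rfloor=\theta_{ij}+\lfloor\kappa_i\rfloor+\lfloor\kappa_j\rfloor .
\]
Scaling vertices of $L$ does not change $\zeta_I$ or $\zeta_J$. So \eqref{eq:grad} and its analogue for $I$ give $\omega_{D'}(\zeta_I/\zeta_J)=1$.

Finally, evaluate $\zeta_I/\zeta_J$ at $\sum a_e\Gamma_e$, with indeterminates $a_e$. The initial form for the weights $\val B_e$ is $z_I/z_J$. For the nearby weights $\val\hat B_e$ it is a single term, which is an initial term of $z_I/z_J$. If $z_I/z_J$ were a square, this term would have even exponents. The $\omega_{D'}(\hat B_e)$ are integers, so $\omega_{D'}(\zeta_I/\zeta_J)$ would be even. This is a contradiction.
\end{proof}

Call a level $\rho\ge1$ \emph{plain} if $G_1$ has no loop block, or if $\rho=1$ and all loop blocks have rank one. An edge with equal points at its ends keeps this property as $\rho$ decreases. So in the first case there is no loop block at any level $\rho\ge1$. At a plain level, let $W_\rho^\sharp$ be spanned by $W_\rho^+$ and the products that have a nonzero coefficient in the extra terms. Then $R_\rho\in W_\rho^\sharp$.

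Call a piece \emph{simple} if it consists of one point, or of three points of rank two. Suppose that all pieces are simple. Expand $R_\rho$ in a basis of $W_\rho^\sharp$ chosen among the spanning products. This gives a symmetric matrix indexed by the points. For each piece with three points, add a row and column containing the linear relation among them. The bordered matrix $\tilde R_\rho$ has kernel isomorphic to $\rad R_\rho$.

A complex symmetric matrix $C$ is \emph{rigid} if every symmetric matrix that is supported in the support of $C$ and vanishes on $\ker C\times\ker C$ has the form $h*C$.

\begin{lemma}\label{lem:border}
At a plain level, Lemma~\ref{lem:rig}(1) holds for all $q\in W_\rho^\sharp$. If all pieces are simple, then $\tilde R_\rho$ is rigid.
\end{lemma}

\begin{proof}
Products of points are weight vectors for the scalings that are constant on pieces. We check that the nonzero extra terms have linearly independent weights. Only a triangle needs attention.

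If $\rho>1$, the block just below $\rho$ is a triangle with the same corners. On $\rad R_\rho$ the form $R_\rho$ vanishes, and $W_\rho^+$ restricts to $\langle f_If_J,f_Jf_L,f_If_L\rangle$. So all $z_P$ vanish.

If $\rho=1$, suppose that $z_Iz_J\ne0$ and that $f_I,f_J$ lie in one piece. Then some product $\mu$ of unit ratios $g_P(k)/g_{P'}(k)$ makes $\mu^2\zeta_I/\zeta_J$ scaling-invariant. At $B$ the residue of $\mu$ lies in $\QQ(b)$. By \eqref{eq:inv}, $z_I/z_J$ is a square in $\Qb(b)$, contrary to Lemma~\ref{lem:tri}.

So the weights are independent, and the forms $h*R_\rho$ span $W_\rho^\sharp/W_\rho^+$. They vanish on $\rad R_\rho$, and the first statement follows.

For rigidity, subtract a matrix $h*\tilde R_\rho$ to clear the border. What remains is an element of $W_\rho^\sharp$ that vanishes on $\rad R_\rho$. It equals $h*R_\rho$ with $h$ constant on pieces. Extend $h$ to each border index by the negative of its value on the corresponding piece.
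\end{proof}

\begin{lemma}\label{lem:simple}
At a plain level, all pieces are simple.
\end{lemma}

\begin{proof}
If there is a loop block, there are at least two, by \eqref{eq:good}. Then each block has $\dim W=1$, and all pieces are points. So assume that there is no loop block.

\emph{No piece has rank three.} By Lemma~\ref{lem:rig}(3), such a piece would persist to level $1$. It would be a side of a star or a whole triangle. Lemma~\ref{lem:rig}(2) excludes the star.

For the triangle, $W_1\to\Sym^2\bar K^*$ is bijective. So $W_1^\sharp/W_1$ is spanned by the forms $h*R_1$. Its weight spaces are therefore lines, with independent weights, and $R_1$ has a nonzero component in each. View these weights as edges of a graph whose nodes are the block and the other vertices of $V$. This graph is connected, and it has at most one cycle, which is odd. Only the block can be a leaf, since $\bar K\subset\rad R_1$ and no coordinate vanishes on $\bar K$. So the graph is a single node, an odd cycle through the block, or an odd cycle joined to the block by a path.

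In each case $R_1$ is nonsingular on the other vertices of $V$. Its Schur complement on the block is, modulo $W_1$, a multiple of a single product $f_if_j$. This Schur complement has rank one and radical $\bar K$. Now $f_i(\bar g_P)=0$ for some $P$, so $\bar g_P$ is isotropic and lies in the radical. The other two corners are then proportional on $\bar K$. This contradicts Lemma~\ref{lem:rig}(2).

\emph{A piece of rank two has three points.} We use induction as $\rho$ decreases, starting from $U_\rho=\CC^n$. Let $\rho>1$, and suppose that $U_\rho$ has simple pieces, so that $C=\tilde R_\rho$ is rigid. Let $\Pi$ be a piece of rank two of $\rad R_\rho$, with at least four points. Write $\ker C=U_\Pi\oplus U''$ accordingly. Let $\tilde\Pi$ be the set of indices of $C$ whose coordinate $f_j$ is nonzero on $U_\Pi$.

We claim that these $f_j$ vanish on $U''$, and that for some point $p$ of $\Pi$, no index with $f_j$ proportional to $p$ is adjacent to $\tilde\Pi$.

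Suppose that $\Pi$ lies in a bipartite block. Then $\tilde\Pi$ lies on one side, so any $p$ will do. A border index in $\tilde\Pi$ comes from a piece of rank two on the other side. By Lemma~\ref{lem:rig}(3), the block is then a double star and $\Pi$ is a whole side. So this coordinate also vanishes on $U''$.

Suppose that $\Pi$ lies in a triangle. A point of $\Pi$ other than a corner is adjacent only to the opposite corner and to border indices. Each piece of $U_\rho$ with three points lies in $\Pi$ and contains such a point. The row of that point shows that the border coordinate vanishes on $U_\Pi$. So any $p$ other than a corner will do.

Now move $p$ to first order in the plane $U_\Pi^*$, keeping the other points fixed. Write $\dot y$ for the resulting velocity of $y\in U_\Pi$. Each row $i$ adjacent to a moving index gives a relation $\sum_{j\in\tilde\Pi}C_{ij}f_j=0$. If its moving terms do not cancel each other, its other terms span $U_\Pi^*$. So we can preserve the relation by varying its nonzero coefficients.

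This gives a symmetric matrix $\delta$, supported on the edges of $C$ leaving $\tilde\Pi$, with $\delta y+C\dot y=0$ for all $y\in U_\Pi$. It vanishes on $\ker C\times\ker C$, so $\delta=h*C$. Then $\dot y+hy\in\ker C$. Hence the motion of the points comes from a linear map and a rescaling, and it preserves their cross-ratios to first order. This is impossible when exactly one of four distinct points moves.
\end{proof}

\section{Symmetric Corank 2: Rational Lifts}\label{sec:rat}

\begin{lemma}\label{lem:conic}
A rigid complex symmetric matrix $C$ of corank two is a scaling of a rational matrix.
\end{lemma}

\begin{proof}
Let $v_i$ be the $i$-th coordinate on $\ker C$. Put $q_{ij}=C_{ij}v_iv_j$ in the three-dimensional space $E=\Sym^2(\ker C)^*$. Rigidity says that the linear relations among the $q_{ij}$, for $ij$ in the support of $C$, are generated by the relations $\sum_jq_{ij}=0$. This has two consequences. First, $E$ has coordinates in which all $q_{ij}$ are rational. Second, each symmetric $\lambda$ on the support of $C$ with zero row sums equals $(\phi(q_{ij}))$ for a linear form $\phi$ on $E$.

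The scaling-invariant Laurent monomials have the form $C^\lambda=\prod C_{ij}^{\lambda_{ij}}$ for such $\lambda$, and it suffices to show that they are rational. We may assume that $\lambda$ is supported on one connected component $H$ of the graph $\{ij:q_{ij}\ne0\}$. Suppose that all $q_{ij}$ on $H$ are proportional. Then for general $x\in\ker C$ the numbers $x_iC_{ij}x_j=q_{ij}(x)$ have rational ratios, so $C^\lambda\in\QQ$.

Otherwise consider the conic of squares in the plane $\mathbb P(E)$. For a vertex $i$ of $H$, the forms divisible by $v_i$ make up a tangent line $\ell_i$. The two tangents through $q_{ij}$, counted with multiplicity, are $\ell_i$ and $\ell_j$. If the edges at $i$ give two distinct points of the plane, then $\ell_i$ is rational. Since $H$ is connected, every $q_{ij}$ lies on a rational tangent. So each edge has at least one rational end. If $\ell_i$ is not rational, then all edges at $i$ give the same point, and all neighbors of $i$ have the same rational line.

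Consider the conics that are tangent to all rational $\ell_i$, and that touch $\ell_i$ at $q_{ij}$ for each edge with $\ell_i=\ell_j$. These are linear conditions over $\QQ$ on the dual conic. So the smooth solutions form a nonempty open subset $\mathcal P$ of a projective space over $\QQ$.

For a conic in $\mathcal P$, replace each nonrational $\ell_i$ by the second tangent through its point $q_{ij}$. Identify the conic with the squares of binary linear forms. We get new factorizations $q_{ij}=C'_{ij}v'_iv'_j$, and $\sum_jC'_{ij}v'_j=0$. The monomial $C'^\lambda$ does not depend on the choices, so it is a function on $\mathcal P$ defined over $\QQ$. Along any path in $\mathcal P$,
\[
\sum_{i,j}\frac{\dot C'_{ij}}{C'_{ij}}\,q_{ij}=\sum_{i,j}\dot C'_{ij}v'_iv'_j=-\sum_{i,j}C'_{ij}v'_i\dot v'_j=0 .
\]
Applying $\phi$ shows that $C'^\lambda$ is constant. Hence its value $C^\lambda$ is rational.
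\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Each $h*A$ with $h\in\CC^n$ is a tangent variation, so it is an $\cO$-combination of the $\partial_eA$. By \eqref{eq:euler}, if a polynomial is homogeneous for scalings and nonzero at $A$, then its valuation at $A$ determines its multidegree. So every nonzero residue of $\QQ(A_0)$ is the residue of a scaling-invariant function. By \eqref{eq:inv} and Lemma~\ref{lem:gen}, it is an algebraic number in $\QQ(b,m)$. It remains to show that $\QQ$ is algebraically closed in $\QQ(b,m)$.

Let $R$ be the summand of $R_1$ on $V$. It lies in the affine space $\mathcal A=R^0+W_1^+$ over $\QQ(b)$, where $R^0$ is the form induced by $M$. The map $m\mapsto R$ is an affine surjection onto $\mathcal A$. Let $Z\subset\mathcal A$ be the locus of corank at least two. By \eqref{eq:sap}, it is smooth of codimension three at $R$. Comparing transcendence degrees with Lemma~\ref{lem:gen}, we see that $R$ is a generic point of a component of $Z$, and that $\QQ(b,m)$ is purely transcendental over $\QQ(b,R)$. So it suffices to treat $\QQ(b,R)$.

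\emph{Case 1: the level $1$ is not plain.} By \eqref{eq:good} and Lemma~\ref{lem:three}, there are exactly two blocks, which are loops of ranks two and one. Thus $W_1=\langle f^2,fg,f'^2\rangle$, and it maps bijectively to $\Sym^2\bar K^*$. So $Z\to\mathcal A/W_1$ is \'etale at $R$. The image of $R$ generates a purely transcendental extension $F$ of $\QQ(b)$, over which $R$ is algebraic.

Let $R'$ be a conjugate of $R$ over $F$. Then $R-R'\in W_1$, and it pairs $\rad R$ with $\rad R'$ to zero. Choose a basis $x,y$ of $\rad R$ with $f(x)=0$. Then $g(x)$, $f'(x)$ and $f(y)$ are nonzero. Choose $x',y'$ in the same way for $R'$. Evaluating at $(x,x')$, $(x,y')$ and $(y,y')$ shows in turn that the coefficients of $f'^2$, $fg$ and $f^2$ in $R-R'$ vanish. So $\QQ(b,R)=F$.

\emph{Case 2: the level $1$ is plain.} All pieces are simple, by Lemma~\ref{lem:simple}. Rescale the points over $\QQ(b)$ so that each relation among three points has coefficients $(1,1,1)$. Apply Lemmas~\ref{lem:border} and~\ref{lem:conic} to the part of $\tilde R_1$ belonging to $V$. They give $R=y\cdot R_\QQ$, where $R_\QQ\in W_1^\sharp$ is a rational form and $y$ is constant on pieces.

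Let $\alpha$ range over the nonzero extra terms that are not in $W_1^+$. For a variable $y$ constant on pieces, the condition $y\cdot R_\QQ\in\mathcal A$ is a system of equations
\[
c_\alpha\,y^{\alpha}=z_\alpha(b),\qquad c_\alpha\in\QQ^*,
\]
where $y^\alpha$ is the weight of the term. Let $Y$ be the variety that it defines in the variables $(b,y)$, over a dense open set of values of $b$. We claim that $Y$ is geometrically irreducible.

This is clear if there is no equation. For a double star there is one equation, and it is linear in each of two variables. For a triangle the equations are $c_Py_P^2=z_P(b)$, in distinct variables. The rescaling has changed the $z_P$ only by squares. A product of two of them is not a square in $\Qb(b)$, by Lemma~\ref{lem:tri}. A product of one or three is not a square because its degree is odd. So the $z_P$ are independent modulo squares, and the claim follows.

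Over $\QQ(b)$, the map $y\mapsto y\cdot R_\QQ$ sends $Y$ into $Z$, and its image contains $R$. So $Y$ dominates the component with generic point $R$. Thus $\QQ(b,R)$ embeds in $\QQ(Y)$, in which $\QQ$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=n$ there is nothing to prove. For $r=1$, all four tropicalizations consist of the matrices $(\pi_i+\pi_j)$. Both equalities for $r=2$ are \cite[Corollary 3.4 and Theorem 3.5]{ACY}. The equality in (1) is \cite[Theorem 5.6]{ACY} for $r=n-1$, and Corollary~\ref{cor:corank2} for $r=n-2$. Theorems~\ref{thm:notreal} and~\ref{thm:notpos} cover all other cases.
\end{proof}

\end{document}
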